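\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}_\mu}
\newcommand{\Dt}{\mathsf D}
\newcommand{\rr}{\mathfrak r}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}

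\title[Strong concavity of the Robin radius]
{Strong concavity of the Robin radius for every spectral power of the Dirichlet Laplacian in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R_{s,\Omega}$ be the Robin function of the spectral power $(-\Delta_D)^s$ on a bounded convex domain $\Omega\subset\R^N$. We prove that the radius $|R_{s,\Omega}|^{1/(2s-N)}$, with its exponential analogue for $2s=N$, has negative definite Hessian at every point. This holds for every $s>0$, needs no boundary regularity, and the exponent is optimal. Hence $R_{s,\Omega}$ always has exactly one critical point, which is nondegenerate, and $D^2R_{s,\Omega}>0$ throughout $\Omega$ if and only if $2s\le N+1$. Liang and Wang had obtained nondegeneracy for $N>2s$, and global positivity for $s<1$ or $N>3s$, on $C^{2,\vartheta}$ domains. We also show that their convex transform of the Green kernel has positive definite Hessian off the diagonal, and that the kernel has convex superlevel sets for all convex domains exactly when $2s\le N$. The main tool is a new inequality: the diagonal of the Dirichlet heat kernel of a convex domain is jointly log-concave in the point and the logarithm of time.
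\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain. Its Robin function is the diagonal value of the difference between the fundamental solution and the Dirichlet Green function. Solutions of many nearly critical elliptic problems concentrate at critical points of this function, so one wants to know when there is only one such point and when it is nondegenerate; see \cite{BF}. For the Laplacian on convex domains much is known. The planar theory is due to Caffarelli--Friedman \cite{CF} and Gustafsson \cite{Gu}; see also \cite{AW}. For $N\ge3$, Cardaliaguet--Tahraoui \cite{CT} showed that the harmonic radius is strictly concave. A theorem of Li, Liu and Ma, described in \cite[Section~1]{LW}, gives a positive definite Hessian for the Robin function when the boundary is smooth.

For the Navier polyharmonic operator of order $2p\le N$, Takahashi \cite{Ta} proved nondegeneracy under symmetry assumptions and asked about general convex domains. Liang and Wang \cite{LW} recently treated all spectral powers $(-\Delta_D)^s$ with $N>2s$. Extending a theorem of Borell \cite{Bo84}, they proved that the power $-1/(N-2s)$ of the Green kernel is jointly convex, and they deduced that the Robin function is strictly convex. On domains of class $C^{2,\vartheta}$ they showed that the critical point is nondegenerate, and that the Hessian is positive definite everywhere if $s<1$ or $N>3s$ \cite[Theorem~1.7]{LW}. Their work leaves aside nonsmooth domains in the second-order statements, the optimal range for global positivity, the logarithmic case $2s=N$, and all orders $2s>N$. We settle these four points.

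Write $g_t(z)=(4\pi t)^{-N/2}e^{-|z|^2/4t}$, and let $p_\Omega$ be the Dirichlet heat kernel. For $s>0$ the kernel of $(-\Delta_D)^{-s}$ is
\[
 K_{s,\Omega}(x,y)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}p_\Omega(t,x,y)\dd t\in(0,\infty].
\]
Throughout the paper
\[
 q:=2s-N,\qquad b:=\frac{2}{(4\pi)^{N/2}\Gamma(s)}.
\]
The fundamental solution $\Phi_s(z)$ of $(-\Delta)^s$ is the Riesz kernel $\Gamma(s)^{-1}\int_0^\infty t^{s-1}g_t(z)\dd t$ if $q<0$, and $-b\log|z|$ if $q=0$. If $q>0$, it is a multiple of $|z|^q$ or of $|z|^q\log|z|$.

\begin{definition}
For $s>0$, the \emph{Robin function} and the \emph{Robin radius} are
\[
 R_{s,\Omega}(y):=\lim_{x\to y}\bigl[\Phi_s(x-y)-K_{s,\Omega}(x,y)\bigr],
 \qquad
 \rr_{s,\Omega}:=\begin{cases}|R_{s,\Omega}|^{1/q},&q\ne0,\\ \exp(-R_{s,\Omega}/b),&q=0.\end{cases}
\]
\end{definition}

For $q<0$ this is the Robin function of \cite{LW}, and for $q>0$ it equals $-K_{s,\Omega}(y,y)$. Up to a constant factor, $\rr_{1,\Omega}$ is the harmonic radius. Our main result covers every order and every bounded convex domain.

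\begin{theorem}\label{thm:main}
Let $s>0$, and let $\Omega\subset\R^N$ be a bounded open convex set. Then $\rr_{s,\Omega}$ is smooth and positive, tends to $0$ at $\partial\Omega$, and satisfies
\[
 D^2\rr_{s,\Omega}(y)<0\qquad\text{for every }y\in\Omega.
\]
The exponent is optimal: for each $N$ and $s$ there is such a set on which no power $\rr_{s,\Omega}^\gamma$ with $\gamma>1$ is concave.
\end{theorem}

\begin{corollary}\label{cor:robin}
Let $s>0$, and let $\Omega\subset\R^N$ be a bounded open convex set.
\begin{enumerate}
\item[(i)] $R_{s,\Omega}$ has exactly one critical point. It is the global minimizer, and the Hessian there is positive definite.
\item[(ii)] If $2s\le N+1$, then $D^2R_{s,\Omega}(y)>0$ for every $y\in\Omega$.
\item[(iii)] If $2s>N+1$, then $R_{s,\Omega}$ is not convex.
\end{enumerate}
\end{corollary}

Taking $s=p\in\mathbb N$ answers Takahashi's question in the whole range $N\ge2p$, and gives the same conclusion for $N<2p$. For example, when $N=s=2$, Theorem~\ref{thm:main} says that the $L^2$ norm of the Green function of the Laplacian has negative definite Hessian with respect to the pole.

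The theorem rests on the following inequality, in which time is interpolated geometrically.

\begin{theorem}\label{thm:heat}
For $i=0,1$, let $\Omega_i\subset\R^N$ be bounded open convex sets, $y_i\in\Omega_i$ and $t_i>0$. For $0<\theta<1$ put
$\Omega_\theta=(1-\theta)\Omega_0+\theta\Omega_1$, $y_\theta=(1-\theta)y_0+\theta y_1$ and $t_\theta=t_0^{1-\theta}t_1^\theta$. Then
\[
 p_{\Omega_\theta}(t_\theta,y_\theta,y_\theta)\ge
 p_{\Omega_0}(t_0,y_0,y_0)^{1-\theta}\,p_{\Omega_1}(t_1,y_1,y_1)^{\theta}.
\]
\end{theorem}

The case $t_0=t_1$ is due to Brascamp--Lieb \cite{BL}. At the center of a fixed centrally symmetric domain, the inequality follows from the Gaussian (B)-theorem of Cordero-Erausquin--Fradelizi--Maurey \cite{CFM}. That theorem is applied to heat traces of symmetric bodies in \cite{FP}; see also \cite{LLS}. The (B)-property fails for general nonsymmetric convex sets \cite{CR}, so Theorem~\ref{thm:heat} has to use more than the Gaussian nature of Brownian loops.

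Our last result strengthens the convexity theorem for the Green kernel \cite[Theorem~1.2]{LW} and determines how far it extends.

\begin{theorem}\label{thm:green}
Let $s>0$. Derivatives below are taken in all $2N$ variables $(x,y)$.
\begin{enumerate}
\item[(i)] If $2s<N$ and $\Omega$ is bounded, open and convex, then $K_{s,\Omega}^{-1/(N-2s)}$ has positive definite Hessian wherever $x\ne y$.
\item[(ii)] If $2s=N$ and $\Omega$ is bounded, open and convex, then every set $\{K_{s,\Omega}>\lambda\}\subset\Omega\times\Omega$ is convex. For $x\neq y$ one has $\nabla K_{s,\Omega}\ne0$, and $D^2K_{s,\Omega}$ is negative definite on $(\nabla K_{s,\Omega})^\perp$.
\item[(iii)] If $2s>N$, there is a bounded open convex set $\Omega$ for which some set $\{K_{s,\Omega}>\lambda\}\subset\Omega\times\Omega$ is not convex.
\end{enumerate}
\end{theorem}

The proofs have three ingredients. First, $\rr_{s,\Omega}(y)$ is a power mean of order $q$ of the largest factor by which a Brownian loop at $y$ can be dilated inside $\Omega$. This factor is concave in $y$, like the distance to the boundary along a ray, which Liu--Peng--Zhong \cite{LPZ} used for a different functional. Power means preserve concavity only for $q\le1$. Theorem~\ref{thm:heat} is what takes us beyond that range.

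Second, to prove Theorem~\ref{thm:heat} we follow the one-time marginals of the confined loop. Conforti \cite{Co} showed that the marginals of a Schr\"odinger bridge obey a Newton equation in Wasserstein space driven by the Fisher information, and that log-concave measures are convexity points of this functional; see also \cite{GLR}. We compute the second variation of the corresponding action. The curvature of Wasserstein space \cite{Ot} contributes a term of the wrong sign. We absorb it by an $L^2$ estimate for two-forms in the manner of H\"ormander \cite{Ho}, after subtracting a multiple of the identity as in \cite{EM}. These ideas guide the computation, but the proof itself uses only integration by parts.

Third, for large time the heat kernel is governed by the ground state, which is strongly log-concave by Andrews--Clutterbuck \cite{AC}. This leaves room for a perturbation that turns concavity into a strict Hessian inequality, with no analysis at the boundary.

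Section~\ref{sec:heat} proves Theorem~\ref{thm:heat}. Section~\ref{sec:robin} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:robin}, and Section~\ref{sec:green} proves Theorem~\ref{thm:green}. Two regularity lemmas are proved in Appendix~\ref{app}.

\section{Log-concavity of the diagonal heat kernel in logarithmic time}\label{sec:heat}

Let $(\beta_\sigma)_{0\le\sigma\le1}$ be the bridge from $0$ to $0$ of Brownian motion with generator $\Delta$. We write $y+r\beta\subset D$ if the whole path lies in $D$. For a bounded open convex set $D$, or a wedge, and for $y\in D$, put
\[
 \rho_D(y):=\sup\{r>0:\ y+r\beta\subset D\}.
\]
By convexity and openness, $y+r\beta\subset D$ if and only if $r<\rho_D(y)$. The bridge representation of the killed heat kernel therefore reads
\begin{equation}\label{eq:loop}
 (4\pi r^2)^{N/2}p_D(r^2,y,y)=\Prob(y+r\beta\subset D)=\Prob(\rho_D(y)>r).
\end{equation}

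\subsection{A penalized problem}

We replace the Dirichlet condition by a potential, and the Dirac mass by a Gaussian. Fix $\varepsilon>0$ and a finite sum $V=\sum_iV_i^2$, where each $V_i\ge0$ is smooth and convex on $\R^N$ and has bounded derivatives of every positive order. Then $V$ is convex, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:V}
 (\nabla V\cdot\eta)^2\le 4V\sum_i(\nabla V_i\cdot\eta)^2\le 2V\,D^2V\eta\cdot\eta,\qquad\eta\in\R^N.
\end{equation}
Define $U$ and $S$ by
\[
 e^{-U(t,x,y)}=\bigl(e^{t(\Delta-V)}g_\varepsilon(\cdot-y)\bigr)(x),
 \qquad
 e^{-S(y,t)}=\int_{\R^N}e^{-U(t,x,y)}g_\varepsilon(x-y)\dd x.
\]
The Feynman--Kac formula gives
\begin{equation}\label{eq:FK}
 e^{-S(y,t)}=\frac{\E\,e^{-X}}{(4\pi(t+2\varepsilon))^{N/2}},\qquad
 X=X(y,t):=\int_\varepsilon^{t+\varepsilon}V\bigl(y+\sqrt{t+2\varepsilon}\,\beta_{\sigma/(t+2\varepsilon)}\bigr)\dd\sigma.
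\end{equation}
Our aim is the following estimate. Its right-hand side disappears in the Dirichlet limit.

\begin{proposition}\label{prop:penal}
For $y,\xi\in\R^N$, $t>0$ and $c\in\R$,
\[
 \frac{\mathrm d^2}{\mathrm d\theta^2}\Big|_{\theta=0}S(y+\theta\xi,te^{c\theta})
 \ge-6c^2\,\frac{\E[Xe^{-X}]}{\E\,e^{-X}}.
\]
\end{proposition}

In this section $\nabla$, $\Delta$ and $D^2$ act on $x$. Let $\cP$ be the class of smooth functions of $x\in\R^N$ and of some parameters, each of whose derivatives is bounded by a polynomial in $|x|$, locally uniformly in the parameters. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:U}
The function $U$ belongs to $\cP$, with parameters $t\ge0$ and $y\in\R^N$, and $D^2U\ge\frac1{2(t+\varepsilon)}I$.
\end{lemma}

For parameters $(y,T,\tau)$ with $T>0$ and $|\tau|\le T$, set
\[
 U_\pm:=U(T\pm\tau,x,y),\qquad F:=U_++U_--S(y,2T),\qquad \Theta:=U_+-U_-,
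\]
\[
 v:=\nabla\Theta,\qquad A:=D^2F,\qquad M:=D^2\Theta .
\]
By Lemma~\ref{lem:U},
\begin{equation}\label{eq:AM}
 A\ge(T+\varepsilon)^{-1}I,\qquad -A\le M\le A.
\end{equation}
By the semigroup property, $\mu:=e^{-F}\dd x$ is a probability measure. It is the law, at time $\varepsilon+T+\tau$, of the loop in \eqref{eq:FK} with $t=2T$, weighted by $e^{-X}$. We write $\av{\cdot}$ for the mean with respect to $\mu$ and $\|\cdot\|$ for the norm of $L^2(\mu)$. Put
\[
 \dv Y:=\operatorname{div}Y-\nabla F\cdot Y,\qquad L:=\dv\nabla,
\]
and let $L$ act componentwise on vectors and matrices. Since $\mu$ has Gaussian decay, we may integrate by parts and differentiate under the integral freely within $\cP$. We shall use the standard identities
\begin{gather}
 \av{w\dv Y}=-\av{\nabla w\cdot Y},\qquad \nabla Lw=L\nabla w-A\nabla w,\label{eq:comm}\\
 \|\dv Y\|^2=\sum_{j,k}\av{\partial_kY_j\,\partial_jY_k}+\av{AY\cdot Y}.\label{eq:bochner}
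\end{gather}

\subsection{An estimate for the divergence-free part}

We fix $y$ and $T=1$, and regard $\tau\in[0,1]$ as the parameter. The following lemma is also proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:solve}
For every vector field $Z\in\cP$ there is a unique vector field $Y\in\cP$ with $-LY+AY=Z$.
\end{lemma}

Given $Y$, put $\omega_{ij}:=\partial_jY_i-\partial_iY_j$, and let $\dv\omega$ be the vector obtained by applying $\dv$ to the rows of $\omega$. Direct differentiation gives
\begin{equation}\label{eq:hodge}
 -LY+AY=-\nabla\dv Y-\dv\omega .
\end{equation}
Because $\omega$ is antisymmetric, $\dv\omega$ is orthogonal in $L^2(\mu)$ to all gradients.

Let $f\in\cP$ have mean zero, and apply Lemma~\ref{lem:solve} with $Z=-\nabla f$. By \eqref{eq:hodge}, $\dv\omega$ is then a gradient, so it vanishes, and $\frac12\|\omega\|^2=-\av{Y\cdot\dv\omega}=0$. Thus $Y=\nabla\psi$ with $\psi\in\cP$, and $L\psi=f$. The gradient of such a solution is unique. In particular, every field in $\cP$ splits orthogonally, within $\cP$, into a gradient and a field annihilated by $\dv$. We call the latter its divergence-free part.

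\begin{lemma}\label{lem:curv}
Let $\psi\in\cP$ and $B=D^2\psi$, and let $Z$ be the divergence-free part of $M\nabla\psi$. Then
\[
 \|Z\|^2\le\av{\tr AB^2}-\frac{\av{\tr AB}^2}{\av{\tr A}}.
\]
\end{lemma}

\begin{proof}
Solve $-LY+AY=Z$. By \eqref{eq:hodge} and orthogonality, $Z=-\dv\omega$. Squaring the identity $\partial_k\omega_{ij}-\partial_j\omega_{ik}=\partial_i\omega_{kj}$ and summing gives
$\sum_{i,j,k}\partial_k\omega_{ij}\,\partial_j\omega_{ik}=\frac12|\nabla\omega|^2$.
Hence \eqref{eq:bochner}, applied to the rows of $\omega$, yields
\begin{equation}\label{eq:omega}
 \|Z\|^2\ge\av{\tr\omega^{\mathsf T}A\omega}.
\end{equation}
Both $M_{ij}$ and $\partial_i\partial_j\partial_k\Theta$ are symmetric in $i,j$. Therefore, for every $\lambda\in\R$,
\[
 \|Z\|^2=\av{Z\cdot M\nabla\psi}=\sum_{i,j}\av{\omega_{ij}\,\partial_j(M\nabla\psi)_i}
 =\av{\tr\omega^{\mathsf T}M(B-\lambda I)}.
\]
By \eqref{eq:AM}, the matrix $A^{-1/2}MA^{-1/2}$ has operator norm at most one. The last expression is thus at most
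$\av{\tr\omega^{\mathsf T}A\omega}^{1/2}\av{\tr A(B-\lambda I)^2}^{1/2}$.
With \eqref{eq:omega} we obtain $\|Z\|^2\le\av{\tr A(B-\lambda I)^2}$. Now minimize over $\lambda$.
\end{proof}

\subsection{The second variation along the loop}

The equation $\partial_tU=\Delta U-|\nabla U|^2+V$ gives
\begin{equation}\label{eq:system}
 \partial_\tau F=\Delta\Theta-\nabla F\cdot\nabla\Theta,\qquad
 \partial_\tau\Theta=\Delta F-\tfrac12|\nabla F|^2-\tfrac12|\nabla\Theta|^2+2V.
\end{equation}
Let $\Dt:=\partial_\tau+v\cdot\nabla$. The first equation says that $\mu$ is transported by $v$, so $\partial_\tau\av w=\av{\Dt w}$. Also $\Dt\nabla w=\nabla\Dt w-M\nabla w$. Differentiating the second equation once and twice in $x$, we find
\begin{equation}\label{eq:DM}
 \Dt v=L\nabla F+2\nabla V,\qquad \Dt M=LA-A^2-M^2+2D^2V.
\end{equation}
From $\Dt\nabla F=\nabla\Delta\Theta-M\nabla F$ and $\Dt\operatorname{div}Y=\operatorname{div}\Dt Y-\tr(M\nabla Y)$ we get
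\begin{equation}\label{eq:Ddiv}
 \Dt\dv Y=\dv(\Dt Y-MY).
\end{equation}

Introduce the functions of $(y,T,\tau)$
\[
 \cI:=\|\nabla F\|^2=\av{\tr A},\qquad \cK:=\|v\|^2,\qquad \cV:=\av V,\qquad E:=(\partial_tS)(y,2T).
\]
Note that $E$ does not depend on $\tau$. Differentiating $e^{-S}=\int e^{-U_+}e^{-U_-}\dd x$ in time gives
$E=\av{\nabla U_+\cdot\nabla U_-+V}=\frac14(\cI-\cK)+\cV$. We put
\begin{equation}\label{eq:W}
 \cW:=\cI+4\cV=\cK+4E,\qquad \cW_*:=\cI+12\cV=\cK+4E+8\cV .
\end{equation}

Fix $\xi\in\R^N$ and $c\in\R$. For a constant $\alpha\in\R$ consider the derivative
\[
 \delta:=\xi\cdot\nabla_y+c\,\partial_T+\alpha\,\partial_\tau,
\]
evaluated at the fixed $y$, at $T=1$ and at $\tau\in[0,1]$. Set $f:=\delta F$ and $\vartheta:=\delta\Theta$. Linearizing \eqref{eq:system} gives
\begin{equation}\label{eq:lin}
 \Dt f=L\vartheta,\qquad \Dt\vartheta=Lf.
\end{equation}
Since $\mu$ has mass one, $\av f=0$. Let $\psi\in\cP$ solve $L\psi=f$, and put $\eta:=\nabla\psi$ and $B:=D^2\psi$. By \eqref{eq:comm},
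\begin{equation}\label{eq:delta}
 \delta\av w=\av{\delta w+\eta\cdot\nabla w},\qquad \nabla f+A\eta=L\eta .
\end{equation}
Split $M\eta=G+Z$, where $G$ is a gradient and $\dv Z=0$, and put $J:=\nabla\vartheta+G$. Then \eqref{eq:delta} gives
\begin{equation}\label{eq:vars}
 \delta\cK=2\av{v\cdot J},\qquad
 \delta\cI=2\av{\nabla F\cdot L\eta}=-2\av{\tr AB},\qquad
 \delta\cV=\av{\nabla V\cdot\eta}.
\end{equation}
The quantity that we follow along the loop is
\[
 \Lambda(\tau,\alpha):=\av{\eta\cdot(\nabla\vartheta+M\eta)}=\av{M\eta\cdot\eta}-\av{f\vartheta}.
\]

\begin{lemma}\label{lem:Lambda}
For $0\le\tau\le1$ and $\alpha\in\R$,
\[
 \partial_\alpha\Lambda=\delta\cW-2\,\delta E,\qquad
 \partial_\tau\Lambda\ge\|J\|^2+\frac34\,\frac{(\delta\cW)^2}{\cW_*}.
\]
\end{lemma}

\begin{proof}
Since $\partial_\alpha f=\partial_\tau F=L\Theta$, the field $\eta$ is affine in $\alpha$, with $\partial_\alpha\eta=v$. Also $\partial_\alpha\nabla\vartheta=\partial_\tau v$. By \eqref{eq:DM} and \eqref{eq:vars},
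\[
 \partial_\alpha\Lambda=\av{v\cdot J}+\av{\eta\cdot\Dt v}
 =\tfrac12\delta\cK+\tfrac12\delta\cI+2\,\delta\cV=\delta\cW-2\,\delta E .
\]

We turn to the derivative in $\tau$. By \eqref{eq:Ddiv} and \eqref{eq:lin}, $\dv(\Dt\eta-M\eta)=L\vartheta$. The gradient fields $\Dt\eta+M\eta=\nabla\Dt\psi$ and $\nabla\vartheta+2G$ thus have the same weighted divergence, so they coincide. Hence
\[
 \Dt\eta=\nabla\vartheta+G-Z.
\]
Using \eqref{eq:lin} and \eqref{eq:DM}, we obtain
\begin{align*}
 \partial_\tau\Lambda={}&\Bigl[\|\nabla\vartheta\|^2+2\av{M\eta\cdot\Dt\eta}-\|M\eta\|^2\Bigr]\\
 &+\Bigl[\|\nabla f\|^2-\|A\eta\|^2+\av{(LA)\eta\cdot\eta}\Bigr]+2\av{D^2V\eta\cdot\eta}.
\end{align*}
As $Z$ is orthogonal to gradients, the first bracket equals $\|J\|^2-3\|Z\|^2$. For the second bracket, \eqref{eq:delta} and the symmetry of $L$ give
\[
 \|\nabla f\|^2-\|A\eta\|^2=\|L\eta\|^2-2\av{A\eta\cdot L\eta},\qquad
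 \av{(LA)\eta\cdot\eta}=2\av{A\eta\cdot L\eta}+2\av{\tr AB^2}.
\]
Consequently
\[
 \partial_\tau\Lambda=\|J\|^2-3\|Z\|^2+\|L\eta\|^2+2\av{\tr AB^2}+2\av{D^2V\eta\cdot\eta}.
\]
Applying \eqref{eq:bochner} to each $\nabla\eta_i$ shows that $\|L\eta\|^2\ge\av{\tr AB^2}$. So three copies of $\av{\tr AB^2}$ are available against $3\|Z\|^2$. Lemma~\ref{lem:curv} and \eqref{eq:vars} now yield
\[
 \partial_\tau\Lambda\ge\|J\|^2+\frac34\,\frac{(\delta\cI)^2}{\cI}+2\av{D^2V\eta\cdot\eta}.
\]
Finally, $(\delta\cV)^2\le2\cV\av{D^2V\eta\cdot\eta}$ by \eqref{eq:V}. The Cauchy--Schwarz inequality therefore gives
\[
 (\delta\cI+4\,\delta\cV)^2\le\Bigl(\frac43\cI+16\cV\Bigr)\Bigl(\frac34\,\frac{(\delta\cI)^2}{\cI}+2\av{D^2V\eta\cdot\eta}\Bigr).
\]
The first factor on the right is $\frac43\cW_*$, and the lemma follows.
\end{proof}

We use Lemma~\ref{lem:Lambda} twice. The first use, with $\delta=\partial_\tau$, bounds the Fisher information $\cI$ along the loop.

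\begin{lemma}\label{lem:fisher}
Let $\nu:=\int_0^1\cV\dd\tau$. Then
\[
 \int_0^1(1-\tau^2)^2\,\cW_*\dd\tau\le\tfrac83E+14\nu .
\]
\end{lemma}

\begin{proof}
Take $\xi=0$, $c=0$ and $\alpha=1$, and let a prime denote $\partial_\tau$. Then $\eta=v$, $\Lambda=\frac12\cK'$ and $\delta\cW=\cK'=2\av{v\cdot J}$. Completing squares in Lemma~\ref{lem:Lambda}, we get for all real $a_1,a_2$
\[
 \cK''\ge2\|J\|^2+\frac32\,\frac{(\cK')^2}{\cW_*}
 \ge(a_1+3a_2)\cK'-\tfrac12a_1^2\cK-\tfrac32a_2^2\cW_* .
\]
For $0<\tau<1$ choose
\[
 a_1=\frac2{\tau(1-\tau^2)},\qquad a_2=\frac{2\tau}{1-\tau^2},\qquad h=\frac{(1-\tau^2)^2}{\tau}.
\]
These functions satisfy $2h'=-(a_1+3a_2)h$, $\;h''=\frac12(a_1^2+3a_2^2)h$ and $a_2^2h=4\tau$. By \eqref{eq:W},
\[
 (h\cK)''\ge-\tfrac32a_2^2h\,(\cW_*-\cK)=-24E\tau-48\tau\cV .
\]
Since $\Theta=0$ at $\tau=0$, we have $\cK=O(\tau^2)$. Thus $h\cK$ vanishes at both ends of $[0,1]$. The Green function of $-\mathrm d^2/\mathrm d\tau^2$ on $(0,1)$ lies between $0$ and $\frac14$, so $h\cK\le4E\tau(1-\tau^2)+12\nu$. Using \eqref{eq:W} again,
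\[
 (1-\tau^2)^2\,\cW_*\le4E(1-\tau^2)+12\nu\tau+8\cV .
\]
Integrate over $(0,1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:penal}]
Replacing $(V,\varepsilon,y,t)$ by $(\lambda^2V(\lambda\,\cdot),\varepsilon/\lambda^2,y/\lambda,t/\lambda^2)$ changes $S$ by a constant and leaves $X$ unchanged. We may therefore assume $t=2$, that is, $T=1$.

Let $\alpha(\tau):=\frac c2(3\tau-\tau^3)$. Then $\alpha(0)=0$, $\alpha(1)=c$ and $\alpha'=\frac32c(1-\tau^2)$. By Lemma~\ref{lem:Lambda},
\[
 \frac{\mathrm d}{\mathrm d\tau}\Lambda(\tau,\alpha(\tau))
 \ge\frac34\,\frac{(\delta\cW)^2}{\cW_*}+\alpha'\,\delta\cW-2\alpha'\,\delta E
 \ge-\frac13(\alpha')^2\cW_*-2\alpha'\,\delta E .
\]
The number $\delta E$ depends on neither $\tau$ nor $\alpha$. Moreover $\Lambda(0,0)=0$, because $\Theta$ vanishes at $\tau=0$ for all $y$ and $T$. Integrating and using Lemma~\ref{lem:fisher}, we obtain
\begin{equation}\label{eq:Lambda1}
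 \Lambda(1,c)\ge-2c^2E-2c\,\delta E-\tfrac{21}2c^2\nu .
\end{equation}

On the set $\{\tau=T\}$ we have $e^{-U_-}=g_\varepsilon(x-y)$. There, by the symmetry of the semigroup,
\[
 \nabla\Theta=\nabla F-\frac{x-y}\varepsilon,\qquad
 \xi\cdot\nabla_yS(y,2T)=-\frac1\varepsilon\av{\xi\cdot(x-y)} .
\]
For $\alpha=c$ the derivative $\delta$ is tangent to this set, so we may apply it to both identities. With $M=A-I/\varepsilon$ and \eqref{eq:delta}, this gives
\[
 \nabla\vartheta+M\eta=L\eta-\frac{\eta-\xi}\varepsilon,\qquad
 \delta(\xi\cdot\nabla_yS)=-\frac1\varepsilon\av{\xi\cdot(\eta-\xi)} .
\]
It follows that
\[
 \delta(\xi\cdot\nabla_yS)-\Lambda(1,c)=\|B\|^2+\frac1\varepsilon\|\eta-\xi\|^2\ge0 .
\]
Combining this with \eqref{eq:Lambda1}, we conclude that
\[
 \frac{\mathrm d^2}{\mathrm d\theta^2}\Big|_{\theta=0}S(y+\theta\xi,2e^{c\theta})
 =\delta(\xi\cdot\nabla_yS)+2c\,\delta E+2c^2E\ge-\tfrac{21}2c^2\nu .
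\]
Since $\cV$ is even in $\tau$, the description of $\mu$ as a marginal of the weighted loop shows that $2\nu=\int_{-1}^1\cV\dd\tau=\E[Xe^{-X}]/\E e^{-X}$.
\end{proof}

\subsection{The Dirichlet limit}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Suppose first that $\Omega_0=\Omega_1=\Omega$. Let $Q=\bigcap_i\{\ell_i\le0\}\subset\Omega$ be a compact polytope, with $\ell_i$ affine, whose interior contains $y_0$ and $y_1$. Let $\zeta$ be a smooth convex function that vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and is affine on $[1,\infty)$. Apply Proposition~\ref{prop:penal} with $V=n\sum_i\zeta(\ell_i)^2$, $\xi=y_1-y_0$ and $c=\log(t_1/t_0)$. Writing $X_u=X(y_u,t_u)$, we get
\[
 S(y_\theta,t_\theta)\le(1-\theta)S(y_0,t_0)+\theta S(y_1,t_1)
 +\frac32c^2\int_0^1\frac{\E[X_ue^{-X_u}]}{\E\,e^{-X_u}}\dd u .
\]
The denominator is at least $\Prob(y_u+\sqrt{t_u+2\varepsilon}\,\beta\subset Q)$. This is bounded below by a positive constant independent of $u$, $n$ and $\varepsilon\le1$.

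Let $\varepsilon\to0$, and then $n\to\infty$. In this limit $X_u$ tends to $0$ if $y_u+\sqrt{t_u}\beta\subset Q$, and to $\infty$ otherwise. By dominated convergence the integral tends to zero, and \eqref{eq:FK} gives
\[
 \Prob(y_\theta+\sqrt{t_\theta}\beta\subset Q)\ge
 \Prob(y_0+\sqrt{t_0}\beta\subset Q)^{1-\theta}\,\Prob(y_1+\sqrt{t_1}\beta\subset Q)^\theta .
\]
Letting $Q$ increase to $\Omega$ and using \eqref{eq:loop} proves the theorem for a single domain, in every dimension.

In the general case, put $\pi(\theta):=\Prob(y_\theta+\sqrt{t_\theta}\beta\subset\Omega_\theta)$. Consider the open convex sets
\[
 D_n:=\{(x,nu):\ 0<u<1,\ x\in\Omega_u\}\subset\R^{N+1}.
\]
Let $\pi_n(\theta)$ be the probability that the $(N+1)$-dimensional loop $(y_\theta,n\theta)+\sqrt{t_\theta}(\beta,\beta')$ stays in $D_n$. By the first part, $\pi_n$ is log-concave on $(0,1)$.

Fix $\theta\in(0,1)$. The support function of $\Omega_u$ is affine in $u$, and $\sqrt{t_\theta}\beta'/n\to0$ uniformly along the path. So for large $n$ the loop stays in $D_n$ if $\sqrt{t_\theta}<\rho_{\Omega_\theta}(y_\theta)$, and it leaves $D_n$ if $\sqrt{t_\theta}>\rho_{\Omega_\theta}(y_\theta)$. Equality has probability zero, because \eqref{eq:loop} is continuous in $r$. Hence $\pi_n\to\pi$, and $\pi$ is log-concave on $(0,1)$. By Fatou's lemma, $\liminf_{\theta\to i}\pi(\theta)\ge\pi(i)$ for $i=0,1$. Thus $\pi(\theta)\ge\pi(0)^{1-\theta}\pi(1)^\theta$, which by \eqref{eq:loop} is the assertion.
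\end{proof}

\section{Robin functions of arbitrary spectral order}\label{sec:robin}

Let $\Omega$ be bounded, open and convex. Denote by $\lambda_1$ its first Dirichlet eigenvalue and by $\phi_1>0$ the normalized eigenfunction. We use three known facts. For $x,y$ in a compact subset of $\Omega$,
\begin{align}
 g_t(x-y)-p_\Omega(t,x,y)&=O(e^{-c/t}),&&0<t\le1,\label{eq:small}\\
 e^{\lambda_1t}p_\Omega(t,x,y)-\phi_1(x)\phi_1(y)&=O(e^{-ct}),&&t\ge1,\label{eq:large}
\end{align}
for some $c>0$, and bounds of the same form hold for each derivative in $(t,x,y)$. Without derivatives, these follow from the maximum principle and the eigenfunction expansion. The derivative bounds then follow from interior estimates for the equation $2\partial_tw=\Delta_xw+\Delta_yw$. The third fact is
\begin{equation}\label{eq:AC}
 D^2\log\phi_1\le-\frac{\pi^2}{(\operatorname{diam}\Omega)^2}\,I\qquad\text{in }\Omega .
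\end{equation}
For smooth strictly convex domains this is the infinitesimal form of \cite[Theorem~1.5]{AC}. It passes to every bounded convex domain by exhaustion, since the ground states converge in $C^\infty_{\rm loc}$.

Put $P(x,y,r):=(4\pi r^2)^{N/2}p_\Omega(r^2,x,y)$, so that
\begin{equation}\label{eq:KP}
 K_{s,\Omega}(x,y)=b\int_0^\infty r^{q-1}P(x,y,r)\dd r .
\end{equation}
For a positive random variable $\rho$, let $\mathsf M_q(\rho):=(\E\rho^q)^{1/q}$ if $q\neq0$, and $\mathsf M_0(\rho):=\exp\E\log\rho$.

\begin{lemma}\label{lem:rep}
The function $\rr_{s,\Omega}$ is smooth and positive, and $\rr_{s,\Omega}(y)=C_{N,s}\,\mathsf M_q(\rho_\Omega(y))$ with $C_{N,s}>0$. As $d:=\dist(y,\partial\Omega)\to0$, one has $\rr_{s,\Omega}(y)\to0$. If $q>1$, then also $R_{s,\Omega}(y)=o(d)$.
\end{lemma}

\begin{proof}
For $q<0$ we have $\Phi_s(z)=b\int_0^\infty r^{q-1}e^{-|z|^2/4r^2}\dd r$. For $q=0$ we have $\Phi_s(z)=b\int_0^1r^{-1}e^{-|z|^2/4r^2}\dd r+c_0+o(1)$ as $z\to0$, with a constant $c_0$. Hence, with $P=P(y,y,r)$,
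\[
 R_{s,\Omega}(y)=
 \begin{cases}
 b\int_0^\infty r^{q-1}(1-P)\dd r,&q<0,\\[1mm]
 b\int_0^\infty r^{-1}(\mathbf 1_{\{r<1\}}-P)\dd r+c_0,&q=0,\\[1mm]
 -b\int_0^\infty r^{q-1}P\dd r,&q>0.
 \end{cases}
\]
The limit $x\to y$, and differentiation in $y$ to any order, are justified by \eqref{eq:small} and \eqref{eq:large}. By \eqref{eq:loop} and Fubini's theorem, $R_{s,\Omega}=-\frac bq\E\rho_\Omega^q$ for $q\ne0$, and $R_{s,\Omega}=c_0-b\,\E\log\rho_\Omega$ for $q=0$. This proves the first assertion.

Comparison with a supporting half-space gives $P\le1-e^{-d^2/r^2}\le d^2/r^2$. Also $P\le Ce^{-cr^2}$ uniformly in $y$, since $p_\Omega(t,y,y)\le e^{-\lambda_1(t-1)}g_1(0)$ for $t\ge1$. If $q>1$, choose $1<\kappa<\min\{q,2\}$. Interpolating the two bounds gives $P\le C(d/r)^\kappa e^{-c'r^2}$, whence $\E\rho_\Omega(y)^q=O(d^\kappa)=o(d)$. Since $\mathsf M_q$ increases with $q$, it follows that $\mathsf M_q(\rho_\Omega(y))\to0$ for every $q$.
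\end{proof}

\subsection{Concavity of power means}

We shall repeatedly use an elementary fact: a positive function on a convex cone, homogeneous of degree one, is concave if the set where it exceeds $1$ is convex.

Let $O\subset\R^N$ be open and convex. For $W\in C^2(O\times\R)$ define
\[
 \widehat W(y,a,\sigma):=W(y/a,\sigma-\log a),\qquad a>0,\quad y\in aO,\quad\sigma\in\R .
\]
The second derivative of $\widehat W$ at $(y,1,\sigma)$ in the direction $(\xi+\kappa y,\kappa,c+\kappa)$ is
\begin{equation}\label{eq:B}
 \mathcal B_W(y,\sigma)[\xi,c,\kappa]:=D^2W[(\xi,c),(\xi,c)]-2\kappa\,\xi\cdot\nabla_yW+\kappa^2\,\partial_\sigma W .
\end{equation}
The function $\widehat W$ is invariant under the affine maps $(y,a,\sigma)\mapsto(\lambda y,\lambda a,\sigma+\log\lambda)$. Hence it is concave if and only if the quadratic form $\mathcal B_W$ is nonpositive at every point of $O\times\R$.

\begin{lemma}\label{lem:means}
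Let $\rho_y$, $y\in O$, be random variables with values in $(0,\infty)$ such that $\Prob(\rho_y>e^\sigma)=e^{W(y,\sigma)}$, where $W\in C^2(O\times\R)$ and $\widehat W$ is concave. Let $q\in\R$, and assume that $\rho_y^q$ is integrable ($\log\rho_y$ if $q=0$). Then $y\mapsto\mathsf M_q(\rho_y)$ is concave on $O$.
\end{lemma}

\begin{proof}
Let $q>0$. Then
\[
 \bigl(a\,\mathsf M_q(\rho_{y/a})\bigr)^q=q\int_\R e^{q\sigma+\widehat W(y,a,\sigma)}\dd\sigma .
\]
By Pr\'ekopa's theorem, marginals of log-concave functions are log-concave (see \cite{BL}). So the homogeneous function $a\,\mathsf M_q(\rho_{y/a})$ has convex superlevel sets, and is concave. Set $a=1$.

Let $q\le0$. For $0<u<1$ put $Q_u(y):=\sup\{r:\Prob(\rho_y>r)>u\}$. The set
\[
 \{(y,a):\ a\,Q_u(y/a)>1\}=\{(y,a):\ \widehat W(y,a,0)>\log u\}
\]
is convex, so $Q_u$ is concave. If $u$ is uniformly distributed on $(0,1)$, then $Q_u(y)$ has the law of $\rho_y$. For $q\le0$ the functional $\mathsf M_q$ is monotone and concave on positive random variables, and the claim follows.
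\end{proof}

The optimality statements come from thin wedges. Let $k>\max\{q,1\}$ be an integer, let $\mathbf e=(1,0,\dots,0)$, and put
\begin{equation}\label{eq:wedge}
 \mathcal C:=\bigl\{x\in\R^N:\ |x_2|<x_1\tan\tfrac\pi{2k}\bigr\},\qquad \Omega_*:=\mathcal C\cap\{|x|<1\}.
\end{equation}

\begin{lemma}\label{lem:wedge}
For all $t,\lambda>0$, one has $p_{\mathcal C}(t,\lambda\mathbf e,\mathbf e)\le C\,t^{-N/2}(\lambda/t)^k\,e^{-(\lambda-1)^2/4t}$.
\end{lemma}

\begin{proof}
With $z=\lambda/2t$, the method of images gives
\[
 p_{\mathcal C}(t,\lambda\mathbf e,\mathbf e)=(4\pi t)^{-N/2}e^{-(\lambda^2+1)/4t}\sum_{j=0}^{2k-1}(-1)^je^{z\cos(j\pi/k)} .
\]
Since $\sum_j(-1)^j\cos^n(j\pi/k)=0$ for $0\le n<k$, the sum is at most $2k\sum_{n\ge k}z^n/n!\le2kz^ke^z$.
\end{proof}

\subsection{The strict Hessian inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Smoothness, positivity and the boundary limit are contained in Lemma~\ref{lem:rep}. Put $W(y,\sigma):=\log\Prob(\rho_\Omega(y)>e^\sigma)$. By \eqref{eq:loop}, $W$ is smooth and
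\[
 e^{\widehat W(y,a,\sigma)}=(4\pi)^{N/2}e^{N\sigma}p_{a\Omega}(e^{2\sigma},y,y).
\]
Theorem~\ref{thm:heat}, applied to dilates of $\Omega$, shows that $\widehat W$ is concave. Thus $\mathcal B_W\le0$ on $\Omega\times\R$.

Fix $y_0\in\Omega$, and write $t=e^{2\sigma}$. By \eqref{eq:large}, as $\sigma\to\infty$,
\begin{align*}
 \mathcal B_W(y_0,\sigma)[\xi,c,\kappa]={}&2D^2\log\phi_1(y_0)[\xi,\xi]-4\lambda_1tc^2-4\kappa\,\xi\cdot\nabla\log\phi_1(y_0)\\
 &-(2\lambda_1t-N)\kappa^2+o(1)\bigl(|\xi|^2+c^2+\kappa^2\bigr).
\end{align*}
By \eqref{eq:AC}, this form is negative definite for large $\sigma$. Hence there are a ball $O\Subset\Omega$ centered at $y_0$ and a bounded open interval $\Sigma$ such that $\mathcal B_W$ is negative definite on $\overline O\times\overline\Sigma$.

Choose $0\le\chi\in C_c^\infty(\Sigma)$ with $\chi\not\equiv0$, and put
\[
 \widetilde W:=\log\bigl(e^W+\varepsilon\chi(\sigma)|y-y_0|^2\bigr).
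\]
For small $\varepsilon>0$ we still have $\mathcal B_{\widetilde W}\le0$ on $O\times\R$. Taking $\xi=0$ and $c=0$ in \eqref{eq:B} gives $\partial_\sigma\widetilde W\le0$. Since $\widetilde W=W$ for $\sigma\notin\Sigma$, we can write $e^{\widetilde W(y,\sigma)}=\Prob(\widetilde\rho_y>e^\sigma)$, where the variables $\widetilde\rho_y$ satisfy the hypotheses of Lemma~\ref{lem:means}. So $\mathsf M_q(\widetilde\rho_y)$ is concave on $O$. On the other hand,
\[
 \frac1q\E\widetilde\rho_y^{\,q}=\frac1q\E\rho_\Omega(y)^q+\varepsilon|y-y_0|^2\int_\R e^{q\sigma}\chi(\sigma)\dd\sigma ,
\]
where $\rho^q/q$ is replaced by $\log\rho$ if $q=0$. The mean $\mathsf M_q$ is a smooth function of this expectation, with positive derivative. Therefore
\[
 0\ge D^2_y\mathsf M_q(\widetilde\rho_y)\big|_{y_0}=D_y^2\mathsf M_q(\rho_\Omega(y))\big|_{y_0}+\varepsilon' I
\]
for some $\varepsilon'>0$. By Lemma~\ref{lem:rep}, $D^2\rr_{s,\Omega}(y_0)<0$.

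For optimality take the domain $\Omega_*$ of \eqref{eq:wedge}. By Lemma~\ref{lem:wedge}, $\Prob(\rho_{\mathcal C}(\mathbf e)>r)\le Cr^{-2k}$, so $\rho_{\mathcal C}(\mathbf e)$ has a finite moment of order $\max\{q,1\}$. Since $\rho_{\Omega_*}(\lambda\mathbf e)\le\lambda\rho_{\mathcal C}(\mathbf e)$, we get $\rr_{s,\Omega_*}(\lambda\mathbf e)\le C\lambda$ for $0<\lambda<1$. A positive concave function of $\lambda\in(0,1)$ cannot be $o(\lambda)$ as $\lambda\to0$. Thus $\rr_{s,\Omega_*}^\gamma$ is not concave for any $\gamma>1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:robin}]
Write $\rr=\rr_{s,\Omega}$. With $C=|q|$ if $q\ne0$, and $C=b$ if $q=0$, we have
\[
 \nabla R_{s,\Omega}=-C\rr^{q-1}\nabla\rr,\qquad
 D^2R_{s,\Omega}=C\rr^{q-2}\bigl[-\rr\,D^2\rr+(1-q)\nabla\rr\otimes\nabla\rr\bigr].
\]
By Theorem~\ref{thm:main}, $\rr$ has exactly one critical point, its maximum point. The two formulas give (i) and (ii). If $q>1$, then $-R_{s,\Omega}$ is positive, and it is $o(\dist(y,\partial\Omega))$ by Lemma~\ref{lem:rep}. It therefore cannot be concave, which is (iii).
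\end{proof}

\section{Green-kernel convexity: strictness and the optimal range}\label{sec:green}

We use the one-dimensional Borell--Brascamp--Lieb inequality \cite{Bo75,BL}, including its endpoint case, in the following form.

\begin{lemma}\label{lem:BBL}
Let $O$ be an open convex set, $\Sigma$ an interval and $m\ge0$. Let $h$ be positive and convex on $O\times\Sigma$, and suppose that $\mathsf k(z)=\int_\Sigma h(z,r)^{-m-1}\dd r$ is finite on $O$. If $m>0$, then $\mathsf k^{-1/m}$ is convex. If $m=0$, then $\mathsf k$ has convex superlevel sets.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:green}]
Let $m:=N-2s\ge0$ and $z=(x,y)$. Put $h(z,r):=rP(z,r)^{-1/(m+1)}$, so that $K:=K_{s,\Omega}=b\int_0^\infty h^{-m-1}\dd r$ by \eqref{eq:KP}.

The function $h$ is convex. This is \cite[Proposition~2.5]{LW}, and we recall the reason. By Brascamp--Lieb \cite{BL}, $p_{a\Omega}(1,z)$ is log-concave in $(z,a)$, so $w(z,a):=p_{a\Omega}(1,z)^{-1/(m+1)}$ is convex. By parabolic scaling, $h$ is a constant multiple of the perspective function $r\,w(z/r,1/r)$, which is convex too.

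Fix $z_0$ off the diagonal. By \eqref{eq:large}, for $z$ near $z_0$ and $r\to\infty$,
\[
 (m+1)\log h=\lambda_1r^2+(1-2s)\log r-\log\phi_1(x)-\log\phi_1(y)+\mathrm{const}+o(1),
\]
and the error tends to zero together with its derivatives. By \eqref{eq:AC}, the Hessian of $\log h$, and hence that of $h$, is positive definite at $(z_0,r)$ for large $r$. So $D^2h>0$ on $\overline O\times\overline\Sigma$, for a small ball $O$ centered at $z_0$ and some open interval $\Sigma\Subset(0,\infty)$.

Take $0\le\chi\in C_c^\infty(\Sigma)$ with $b\int\chi=1$. For small $\varepsilon>0$ the function
\[
 \bigl(h^{-m-1}+\varepsilon\chi(r)|z-z_0|^2\bigr)^{-1/(m+1)}
\]
is still convex on $O\times(0,\infty)$. Thus Lemma~\ref{lem:BBL} applies to $\widetilde K:=K+\varepsilon|z-z_0|^2$.

If $m>0$, then $\widetilde K^{-1/m}$ is convex on $O$. This gives
\[
 D^2(K^{-1/m})(z_0)\ge\frac{2\varepsilon}mK(z_0)^{-1-1/m}I,
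\]
which proves (i).

Let $m=0$. The functions $b\int_{1/n}^nh^{-1}\dd r$ have convex superlevel sets and increase to $K$. So $K$ has convex superlevel sets in $\Omega\times\Omega$. Since $\widetilde K$ has convex superlevel sets in $O$, it has no strict local minimum along a line. Hence $D^2\widetilde K(z_0)\le0$ on $\nabla K(z_0)^\perp$, that is, $D^2K(z_0)\le-2\varepsilon I$ on this subspace. If $\nabla K(z_0)=0$, then $z_0$ would be a strict local maximum of $K$. This is impossible: $K=\infty$ on the diagonal, so $K\ge K(z_0)$ on any segment from $z_0$ to the diagonal. This proves (ii).

For (iii), let $q>0$, and suppose that $K_{s,\Omega_*}$ has convex superlevel sets, with $\Omega_*$ as in \eqref{eq:wedge}. By scaling, the same holds for $K_{s,n\Omega_*}$. These kernels increase to $K_{s,\mathcal C}$ as $n\to\infty$, so it holds for $K_{s,\mathcal C}$. By Lemma~\ref{lem:wedge} for large $t$, and the bound $p_{\mathcal C}\le g_t(0)$ for small $t$, the function
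\[
 \mathsf k(\lambda,\lambda'):=K_{s,\mathcal C}(\lambda\mathbf e,\lambda'\mathbf e)^{1/q},\qquad\lambda,\lambda'>0,
\]
is finite. It is positive and homogeneous of degree one, and it has convex superlevel sets. It is therefore concave. But Lemma~\ref{lem:wedge} and $k>q$ give
\[
 \mathsf k(\lambda,1)^q\le C\lambda^k(\lambda-1)^{q-2k}\longrightarrow0\qquad\text{as }\lambda\to\infty .
\]
A positive concave function on a half-line cannot tend to zero at infinity. This contradiction proves (iii).
\end{proof}

\appendix
\section{Proofs of the regularity lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:U}]
Let $\mathsf B$ be Brownian motion on $[0,1]$ with generator $\Delta$, and put $\mathsf m=\sup|\mathsf B|$. Then $u:=e^{-U}=\E e^{-\Xi}$, where
\[
 \Xi=-\log g_\varepsilon(x+\sqrt t\,\mathsf B_1-y)+t\int_0^1V(x+\sqrt t\,\mathsf B_\sigma)\dd\sigma .
\]
Let $t$ and $y$ range over bounded sets. Then $-C\le\Xi\le C(1+|x|+\mathsf m)^2$, and Jensen's inequality gives $u\ge e^{-C(1+|x|^2)}$.

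Every derivative of $u$ in $(x,y)$ is continuous up to $t=0$, and is bounded by $C\,\E[(1+|x|+\mathsf m)^je^{-\Xi}]$ for some $j$. The event $\{\mathsf m\le C'(1+|x|)\}$ contributes at most $C(1+|x|)^ju$ to this expectation. If $C'$ is large, the Gaussian tail of $\mathsf m$ and the lower bound for $u$ show that the complementary event contributes at most $Cu$. So all derivatives of $U$ in $(x,y)$ grow at most polynomially. The equation $\partial_tU=\Delta U-|\nabla U|^2+V$ then gives the same for derivatives involving $t$, up to $t=0$.

Finally,
\[
 \frac{u}{g_{t+\varepsilon}(x-y)}=\E\exp\Bigl(-\int_\varepsilon^{t+\varepsilon}V\Bigl(y+\frac{\sigma(x-y)}{t+\varepsilon}+\sqrt{t+\varepsilon}\,\beta_{\sigma/(t+\varepsilon)}\Bigr)\dd\sigma\Bigr).
\]
If the integral is replaced by a Riemann sum, the right-hand side is log-concave in $x$ by Pr\'ekopa's theorem. Log-concavity passes to the limit, and this gives the bound on $D^2U$.
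\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
By \eqref{eq:AM}, $A\ge aI$ with $a=(1+\varepsilon)^{-1}$. Uniqueness follows by testing the equation with $Y$ in $L^2(\mu)$.

We have $x\cdot\nabla F\ge a|x|^2-C|x|\ge-C$. Hence, for each $j\geq1$, the weight $w=(r_j^2+|x|^2)^j$ satisfies $Lw\le\frac a2w$ if the constant $r_j$ is large, uniformly in $\tau$. Choose $j$ and $C_Z$ with $|Z|\le C_Zw$.

Solve the equation in the ball $\{|x|<n\}$ with zero boundary values, by the Lax--Milgram theorem. The solution $Y_n$ is smooth, and $(-L+a)|Y_n|\le|Z|$ wherever $Y_n\ne0$. So $|Y_n|-\frac2aC_Zw$ has no positive maximum, and $|Y_n|\le\frac2aC_Zw$. By interior estimates, a subsequence converges to an entire solution $Y$ with the same bound.

The coefficients and their derivatives grow polynomially. Interior Schauder estimates on balls of radius $(1+|x|)^{-l}$, with $l$ large, therefore bound each $x$-derivative of $Y$ by a polynomial. These bounds are uniform in $\tau$, and they depend linearly on finitely many bounds of the same kind for $Z$.

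Apply these bounds to the equation satisfied by $Y(\tau+h)-Y(\tau)$. They show that $Y$ is Lipschitz in $\tau$ in each polynomially weighted norm so obtained. Next let $Y'$ solve the equation obtained by formal differentiation in $\tau$, which has the same form. Applying the bounds to $h^{-1}[Y(\tau+h)-Y(\tau)]-Y'(\tau)$ shows that $\partial_\tau Y=Y'$. Induction on the number of $\tau$-derivatives gives $Y\in\cP$.
\end{proof}

\end{document}
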